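\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Toric Degenerations and Arithmetic Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

In \cite{GS1}, Gross and Siebert attached to a toric degeneration of
Calabi-Yau varieties an integral affine manifold with singularities $B$.
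Its non-singular part $B_0$ carries a local system $\Lambda$ of integral
tangent vectors, and the torus bundle $\mathcal T_{B_0}/\Lambda$ is their
model for the Strominger-Yau-Zaslow fibration. In \cite{Gr2}, Gross worked
out $B$ for the Batyrev-Borisov mirror pairs and computed the monodromy of
$\Lambda$ around small loops. The hope behind that paper was that affine
manifolds would give many more mirror pairs than reflexive polytopes do.

One would therefore like to know which $B$ occur, and in particular whether
there are only finitely many three-dimensional spheres $B$ up to
deformation. We fall short of answering this. What we do here is determine,
up to finite ambiguity, the first global invariant of the torus fibration.
This is its {\it monodromy group}
\[
G_B=\operatorname{image}\big(\pi_1(B_0)\rightarrow GL_n(\ZZ)\big),
\qquad n=\dim B.
\]

If $B$ is simply connected, then $G_B$ is generated by transvections. That
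alone says little, since a Zariski dense group generated by transvections
may be free and of infinite index. We will need one local hypothesis, that
$B$ be {\it branched} (Definition \ref{branched}). For a simple $B$ of
dimension three, this means that the discriminant graph has a trivalent
vertex. It holds for every simple $B$ of odd dimension with non-zero affine
Euler number (Remark \ref{euler}), and for all the degenerations of toric
hypersurfaces of dimension at least three in \cite{Gr2}
(Proposition \ref{batyrev}).

\begin{theorem}
\label{arith}
Let $B$ be a polarized, branched tropical manifold of dimension $n\ge 3$.
Suppose $B$ is simply connected and $H^k(B,\RR)=0$ for $0<k<n$. Then $G_B$
has finite index in $SL_n(\ZZ)$, and the affine holonomy group of $B$ has
finite index in $SL_n(\ZZ)\ltimes\ZZ^n$.
\end{theorem}

In this situation the groups of coinvariants $(\bigwedge^k\ZZ^n)_{G_B}$,
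$0<k<n$, are finite. Let $\nu(B)$ be the least positive integer killing all
of them. It is computed from the local monodromies by linear algebra, and it
controls the index.

\begin{theorem}
\label{index}
Suppose in addition that $B$ is simple.
\begin{itemize}
\item[(a)] The closure of $G_B$ in $SL_n(\ZZ_p)$ is a proper subgroup if
and only if $p$ divides $\nu(B)$. We have $G_B=SL_n(\ZZ)$ if and only if
$\nu(B)=1$.
\item[(b)] The index of $G_B$ is bounded in terms of $n$ and $\nu(B)$.
\end{itemize}
\end{theorem}

In dimension three we can bound $\nu(B)$ absolutely. This gives a uniform
open image theorem for SYZ fibrations.

\begin{theorem}
\label{uniform}
Let $B$ range over polarized simple tropical manifolds of dimension three.
\begin{itemize}
\item[(a)] There is a constant $C$ such that $[SL_3(\ZZ):G_B]\le C$
whenever $B$ is simply connected and branched.
\item[(b)] Among those $B$ with non-zero Euler number $e(B)$, simply
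connected or not, there are only finitely many homeomorphism types and only
finitely many groups $G_B$.
\end{itemize}
\end{theorem}

Here $e(B)$ is, up to sign, the Euler number of the Calabi-Yau threefolds
associated to $B$; see \S 4. Theorem \ref{uniform} uses the bound on Betti
numbers of Calabi-Yau threefolds in the recent preprint of Kai Xu
\cite{Xu}. The other two theorems use only published results. Xu's theorem
concerns rational cohomology, while $\nu(B)$ measures torsion. Mirror
symmetry connects the two: torsion gives an automorphism of one member of
the mirror pair, and the quotient by a point stabilizer has a crepant
resolution with large Picard number.

There is a good deal of related earlier work. Local monodromy was computed
for the quintic in \cite{Gr1}, for toric hypersurfaces by Ruan \cite{Ruan}
and by Haase and Zharkov \cite{HZ}, and for complete intersections in
\cite{Gr2}. For the monodromy of a family on its middle cohomology, which is
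a different group, Beauville \cite{Bea} proved arithmeticity for the
universal families of hypersurfaces. Brav and Thomas \cite{BT} showed that
it fails for the mirror quintic. Deducing finite index from the presence of
enough unipotent elements is a classical method, going back to Tits
\cite{Tits} and Venkataramana \cite{Ven}. Proposition \ref{group} is an
elementary criterion of this kind, and we make no claim that it is new as
group theory. The cycle in Proposition \ref{forms} comes from Minkowski's
relation, as in McMullen's theory of weights \cite{McM}. Lemma
\ref{radiant} is a singular version of a theorem of Goldman and Hirsch
\cite{GH}.

The paper is arranged as follows. In \S 1 we recall what we need about
affine manifolds. Theorem \ref{arith} is proved in \S 2, Theorem
\ref{index} in \S 3, and Theorem \ref{uniform} in \S 4. In \S 5 we return
to the examples of \cite{Gr2}.

\section{Review}

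By a {\it tropical manifold} we mean a closed connected integral affine
manifold with singularities $B$, together with a toric polyhedral
decomposition $\P$ in the sense of \cite{GS1}, \S 1. As in \cite{Gr2}, we
assume that no cell is glued to itself. Thus $B$ is glued from lattice
polytopes, and at each vertex $v$ there is a complete fan $\Sigma_v$ which
gives a chart near $v$. The dual intersection complex of a toric
degeneration with normal components is such an object. The discriminant
locus $\Gamma$ is the union of the simplices of the barycentric subdivision
which contain no vertex of $\P$ and no barycentre of a maximal cell. We
write $i:B_0=B\setminus\Gamma\hookrightarrow B$, and $\check\Lambda$ for the
dual of $\Lambda$.

For a cell $\tau$, let $\Lambda_\tau$ be its lattice of integral tangent
vectors. Volumes of lattice polytopes are normalized so that the lattice has
covolume one.

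A {\it polarization} is a multi-valued strictly convex integral piecewise
linear function. It induces a strictly convex function on the quotient fan
$\Sigma_\tau$ of each cell $\tau$, whose Newton polytope $\check\tau$ has
dimension $n-\dim\tau$. The facets of $\check\omega$ are the $\check\tau$
for $\tau\supset\omega$ of one higher dimension. The primitive normal
$u_{\tau/\omega}$ to this facet is the generator of the ray of
$\Sigma_\omega$ corresponding to $\tau$. Minkowski's relation for
$\check\omega$ therefore reads
\begin{equation}
\label{mink}
\sum_{\tau}\vol(\check\tau)\,u_{\tau/\omega}=0
\quad\hbox{in $(\Lambda_v/\Lambda_\omega)\otimes\RR$,}
\end{equation}
where $v$ is any vertex of $\omega$. The polytopes $\check\tau$ form the
discrete Legendre transform $\check B$. It has the same underlying pair
$(B,\Gamma)$, with $\Lambda$ and $\check\Lambda$ interchanged
(\cite{GS1}, \S 1.4).

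A {\it transvection} is a map
\[
1+d\otimes\xi:x\mapsto x+\xi(x)d,\qquad d\ne0,\quad\xi\ne0,\quad\xi(d)=0.
\]
The lines spanned by $d$ and $\xi$ are its {\it centre} and its {\it axis}.
A transvection of a lattice is {\it primitive} if $d$ and $\xi$ can both be
chosen primitive.

We next recall the local monodromy, from \cite{GS1}, \S 1.5. Let $\rho$ be a
cell of codimension one with primitive conormal vector $\check d_\rho$, and
let $v,v'$ be vertices of $\rho$. Consider the loop which goes from $v$ to
$v'$ on one side of $\rho$ and returns on the other. Its monodromy is
\[
1+m^\rho_{vv'}\otimes\check d_\rho,\qquad m^\rho_{vv'}\in\Lambda_\rho.
\]
Dually, let $\omega$ be an edge with primitive tangent vector $d_\omega$,
contained in maximal cells $\sigma$ and $\sigma'$. The loop through the ends
of $\omega$ and the interiors of $\sigma$ and $\sigma'$ has monodromy
\[
1+d_\omega\otimes n_\omega^{\sigma\sigma'},\qquad
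n_\omega^{\sigma\sigma'}\in d_\omega^\perp.
\]
Fixing $v$ and $\sigma$, one defines the monodromy polytopes
\[
\Delta(\rho)=Conv\{m^\rho_{vv'}\},\qquad
\check\Delta(\omega)=Conv\{n_\omega^{\sigma\sigma'}\}.
\]

A small loop around a codimension two simplex of $\Gamma$ is freely
homotopic to a loop of both these kinds, for some $\omega\subseteq\rho$. If
$B$ is simply connected, the conjugates of such loops generate $\pi_1(B_0)$.
So in this case $G_B$ is generated by transvections, and
$G_B\subseteq SL_n(\ZZ)$.

\begin{definition}
\label{branched}
$B$ is {\it branched} if some $\Delta(\rho)$ or $\check\Delta(\omega)$ has
dimension at least two. A {\it branched pair} is a pair of transvections
with equal centres and distinct axes, or with equal axes and distinct
centres.
\end{definition}

By the formulas above, if $B$ is branched then $G_B$ contains a branched
pair.

We use {\it simple} to mean positive and simple in the sense of \cite{GS1},
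\S 1.5. This property is preserved by the discrete Legendre transform. For
simple $B$, each $\Delta(\rho)$ and $\check\Delta(\omega)$ is an elementary
simplex, possibly a point. The edges of an elementary simplex are primitive,
and two edges at a vertex are part of a lattice basis. This has two
consequences. The transvections generating $G_B$ are primitive. And if $B$
is branched, then $G_B$ contains a branched pair of primitive transvections
which is still a branched pair modulo every prime.

\section{The monodromy group: the basic case}

We first use the polarization to show that $G_B$ is irreducible.

\begin{proposition}
\label{forms}
If $B$ is a polarized tropical manifold and $0<k<n$, then integration over
cells gives an injection
\[
H^0\Big(B_0,\bigwedge\nolimits^k\check\Lambda\otimes\RR\Big)
\hookrightarrow H^k(B,\RR).
\]
\end{proposition}

Proof. Let $\alpha$ be a flat $k$-form on $B_0$. If $v$ is a vertex of a
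cell $\tau$, then $\alpha_v$ restricts to a constant form on $\tau$. This
form does not depend on $v$, because parallel transport through the interior
of a maximal cell containing $\tau$ is the identity on $\Lambda_\tau$. These
restrictions are compatible with passing to faces. By Stokes' theorem,
$\tau\mapsto\int_\tau\alpha$ is therefore a cellular $k$-cocycle.

For an oriented $k$-cell $\tau$, let $e_\tau$ be the positive generator of
$\bigwedge^k\Lambda_\tau$. Consider the chain
\[
z=\sum_{\dim\tau=k}\vol(\check\tau)\,\alpha(e_\tau)\,[\tau],
\]
which does not depend on the orientations. Fix an oriented $(k-1)$-cell
$\omega$, and orient each $k$-cell $\tau\supset\omega$ so that
$e_\tau=u_{\tau/\omega}\wedge e_\omega$. Up to sign, the coefficient of
$[\omega]$ in $\partial z$ is
\[
\alpha\Big(\sum_\tau\vol(\check\tau)\,u_{\tau/\omega}\wedge e_\omega\Big),
\]
and this vanishes by (\ref{mink}). So $z$ is a cycle, and
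\[
\int_z\alpha=\sum_\tau\vol(\check\tau)\vol(\tau)\,\alpha(e_\tau)^2.
\]
If the class of $\alpha$ is zero, it follows that $\alpha$ vanishes on every
$k$-cell.

Now let $\sigma$ be a cell of dimension greater than $k$, and suppose
$\alpha$ vanishes on all its facets. Then $\ell\wedge\alpha|_\sigma=0$ for
the conormal $\ell$ of each facet. These conormals span the cotangent space
of $\sigma$, so $\alpha|_\sigma=0$. By induction $\alpha$ vanishes on the
maximal cells. \qed

\begin{lemma}
\label{irred}
Let $V$ be an $n$-dimensional vector space over a field, and let
$G\subseteq GL(V)$ be generated by transvections. If $G$ fixes no non-zero
element of $\bigwedge^kV^*$ for $0<k<n$, then $V$ is irreducible.
\end{lemma}

Proof. If $W$ is an invariant subspace of codimension $k$, then
$\bigwedge^kW^\perp$ is an invariant line. A transvection is unipotent, so
it acts trivially on this line. \qed

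\medskip
The group theory rests on the following classical fact.

\begin{lemma}
\label{pairwise}
Let $\mathcal A$ be a set of $r$-dimensional subspaces of a vector space,
any two of which meet in dimension at least $r-1$. Then either their sum has
dimension at most $r+1$, or their intersection has dimension at least $r-1$.
\end{lemma}

Proof. We may assume there are distinct $A_1,A_2\in\mathcal A$. Put
$I=A_1\cap A_2$ and $S=A_1+A_2$. A member of $\mathcal A$ which does not
contain $I$ meets $A_1$ and $A_2$ in two different hyperplanes of itself, so
it lies in $S$. If the lemma fails, there are $A\not\supseteq I$ and
$A'\not\subseteq S$ in $\mathcal A$. Then $A\subseteq S$ and $A'\cap S=I$.
Hence $A\cap A'=A\cap I$ has dimension at most $r-2$, a contradiction. \qed

\medskip
We treat $\ZZ$ and $\ZZ_p$ together, since the second case is needed in
\S 3.

\begin{proposition}
\label{group}
Let $R=\ZZ$ or $\ZZ_p$, with field of fractions $K$, and let $n\ge3$. Let
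$G\subseteq SL_n(R)$ be a group generated by transvections if $R=\ZZ$, and
the closure of such a group if $R=\ZZ_p$. Suppose that $G$ acts irreducibly
on $V=K^n$ and contains a branched pair. Then $G$ has finite index in
$SL_n(R)$.
\end{proposition}

Proof. For $0\ne d\in V$, set
\[
A(d)=\{\xi\in d^\perp\,|\,\hbox{$1+c\,d\otimes\xi\in G$ for some
$c\in K^\times$}\}.
\]
The map $\xi\mapsto1+d\otimes\xi$ is a homomorphism on $d^\perp$. The
preimage of $G$ is an $R$-submodule, and $A(d)$ is its $K$-span. We have
$A(gd)=gA(d)$ for $g\in G$. After replacing $V$ by $V^*$ if necessary, the
branched pair gives a vector $d$ such that $A=A(d)$ has dimension $r\ge2$.
We will show that $A=d^\perp$.

Suppose $g\in G$ satisfies $gA\not\subseteq d^\perp$. Put $e=gd$, and choose
$\eta\in A(e)$ with $\eta(d)\ne0$. Let $\xi\in A\cap e^\perp$. After
rescaling $\eta$ and $\xi$, we may assume that $1+P$ and $1+Q$ lie in $G$,
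where $P=e\otimes\eta$ and $Q=d\otimes\xi$. Since $P^2=Q^2=QP=0$,
\[
(1+P)(1+Q)(1-P)(1-Q)=1+PQ=1+\eta(d)\,e\otimes\xi.
\]
Thus $\xi\in A(e)=gA$. This shows that
\begin{equation}
\label{meet}
\dim(A\cap gA)\ge r-1.
\end{equation}

Let ${\bf G}$ be the Zariski closure of $G$. It is generated by
one-parameter unipotent groups, so it is connected. The subspaces $gA$ span
$V^*$ by irreducibility. Hence the condition $gA\not\subseteq d^\perp$
defines a non-empty open subset of ${\bf G}$, and the elements of $G$
satisfying it are Zariski dense in ${\bf G}$. As (\ref{meet}) is a closed
condition, it holds for all $g\in G$.

So Lemma \ref{pairwise} applies to the subspaces $gA$. Their intersection is
a proper invariant subspace, hence zero, while $r-1\ge1$. Their sum $V^*$
must therefore have dimension at most $r+1$. This proves $A=d^\perp$.

Choose a basis $d_1,\ldots,d_n$ of $V$ from the orbit of $d$. Then
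$A(d_i)=d_i^\perp$ for each $i$. So there is $0\ne c\in R$ such that, in
this basis, $G$ contains all the elementary matrices $1+cE_{ij}$, $i\ne j$.
If $R=\ZZ$, these generate a subgroup of finite index in
$SL(\bigoplus\ZZ d_i)$ by \cite{Tits}, as $n\ge3$. The latter group is
commensurable with $SL_n(\ZZ)$. If $R=\ZZ_p$, the Lie algebra of the closed
subgroup $G$ contains all $E_{ij}$ with $i\ne j$. It is then
$\mathfrak{sl}_n(\QQ_p)$, so $G$ is open. \qed

\begin{lemma}
\label{radiant}
The affine holonomy group of a tropical manifold has no fixed point.
\end{lemma}

Proof. A fixed point gives a point $p_\sigma$ in the affine span of each
maximal cell $\sigma$. If $\sigma$ and $\sigma'$ share a facet $\rho$, the
chart at a vertex of $\rho$ identifies $p_\sigma$ with $p_{\sigma'}$. Let
$h_{\rho,\sigma}$ be the primitive integral affine function which vanishes
on $\rho$ and is non-negative on $\sigma$. The divergence theorem gives
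\[
n\vol(\sigma)=\sum_{\rho\subset\sigma}h_{\rho,\sigma}(p_\sigma)\vol(\rho).
\]
In the chart just mentioned, $h_{\rho,\sigma'}=-h_{\rho,\sigma}$. Summing
over $\sigma$, we find that $B$ has volume zero, which is absurd. \qed

\medskip
Proof of Theorem \ref{arith}. By \S 1, $G_B$ is generated by transvections
and contains a branched pair. It is irreducible by Proposition \ref{forms}
and Lemma \ref{irred}. So it has finite index by Proposition \ref{group}.

The translations in the affine holonomy group form a $G_B$-invariant
subgroup of $\ZZ^n$, which is either zero or of finite index. If it is zero,
the affine holonomy group is the graph of a cocycle $G_B\rightarrow\RR^n$.
But $H^1(G,\RR^n)=0$ for every subgroup $G$ of finite index in $SL_n(\ZZ)$,
$n\ge3$ (\cite{Mar}, Chapter IX). The group would then have a fixed point,
contradicting Lemma \ref{radiant}. \qed

\begin{remark}
\label{euler}
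Suppose $B$ is simple and not branched. By \cite{GS1}, Definition 1.60, the
local monodromy group at a point is generated by transvections
$1+d_j\otimes\xi_j$, $1\le j\le s$. Here the $d_j$ are independent, the
$\xi_j$ are independent, and $\xi_j(d_l)=0$ for all $j,l$. So $\QQ^n$ has a
trivial direct summand of dimension $n-2s$. If $n$ is odd, this summand is
non-zero, and the alternating sum of the ranks of the stalks of
$i_*\bigwedge^k\Lambda$ vanishes at every point. Hence the {\it affine Euler
number}
\[
\sum_k(-1)^k\chi\Big(B,i_*\bigwedge\nolimits^k\Lambda\otimes\QQ\Big)
\]
is zero.
\end{remark}

\section{The monodromy group: the simple case}

We now assume that $B$ is simple and satisfies the hypotheses of Theorem
\ref{arith}. Write $G=G_B$, and let $G_p$ be its closure in $SL_n(\ZZ_p)$.
Let $U_m$ be the kernel of $SL_n(\ZZ_p)\rightarrow SL_n(\ZZ/p^m)$, so that
$U_m/U_{m+1}\cong\mathfrak{sl}_n(\FF_p)$ for $m\ge1$.

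\begin{lemma}
\label{product}
$[SL_n(\ZZ):G]=\prod_p[SL_n(\ZZ_p):G_p]$.
\end{lemma}

Proof. For $n\ge3$, every subgroup of finite index in $SL_n(\ZZ)$ contains a
principal congruence subgroup \cite{BLS}. So the index of $G$ is the index
of its closure in $\prod_pSL_n(\ZZ_p)$. If $1+P\in G$ is a transvection,
this closure contains $1+\widehat\ZZ P=\prod_p(1+\ZZ_pP)$. Since
transvections generate $G$, the closure is $\prod_pG_p$. \qed

\begin{lemma}
\label{good}
$G_p=SL_n(\ZZ_p)$ if and only if $p$ does not divide $\nu(B)$.
\end{lemma}

Proof. The prime $p$ divides $\nu(B)$ exactly when $G$ fixes a non-zero
linear form on $\bigwedge^k\FF_p^n$ for some $0<k<n$. The group
$SL_n(\FF_p)$ fixes no such form, which gives one direction.

Suppose $p$ does not divide $\nu(B)$. By Lemma \ref{irred}, the reduction of
$G$ modulo $p$ is irreducible. McLaughlin showed that an irreducible
subgroup of $SL_n(\FF_p)$ generated by transvections either is
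$SL_n(\FF_p)$ or preserves a non-degenerate alternating form (\cite{McL1}
for $p$ odd, \cite{McL2} for $p=2$). In the second case the centre and the
axis of a transvection determine each other, so there is no branched pair.
By \S 1 the reduction of $G$ does contain a branched pair. It is therefore
$SL_n(\FF_p)$.

Let $1+P\in G$ be a primitive transvection. Then $1+p^mP\in G$ for all
$m\ge1$. So the image of $G_p\cap U_m$ in $\mathfrak{sl}_n(\FF_p)$ contains
a nilpotent matrix of rank one, and it is invariant under conjugation by
$SL_n(\FF_p)$. For $n\ge3$ all such matrices are conjugate, and they span
$\mathfrak{sl}_n(\FF_p)$. Thus $G_p$ surjects onto every $SL_n(\ZZ/p^m)$.
\qed

\medskip
For the remaining primes we argue by compactness.

\begin{lemma}
\label{bad}
Fix $n$, $\nu$ and $p$. Then $[SL_n(\ZZ_p):G_p]$ is bounded as $B$ ranges
over manifolds as above with $\nu(B)=\nu$.
\end{lemma}

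Proof. If not, there is a sequence $H_1,H_2,\ldots$ of such closures whose
indices tend to infinity. The primitive transvections form a compact subset
of $SL_n(\ZZ_p)$. Let $S_j$ be the set of those lying in $H_j$; it generates
$H_j$ topologically. Pass to a subsequence so that, for each $m$, the image
of $S_j$ in $SL_n(\ZZ/p^m)$ is eventually constant. The inverse limit of
these images is a set $S$ of primitive transvections. Let $H$ be the closed
group generated by $S$. For each $m$, the groups $H$ and $H_j$ have the same
image modulo $p^m$ once $j$ is large.

It follows that for $0<k<n$ and all $m$, the coinvariants of $H$ on
$\bigwedge^k(\ZZ/p^m)^n$ are killed by $\nu$. So $H$ fixes no non-zero
linear form on $\bigwedge^k\QQ_p^n$, and it is irreducible by Lemma
\ref{irred}.

Each $S_j$ contains a branched pair which is still branched modulo $p$.
Along a further subsequence these pairs are all of the same type, and they
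converge to a pair in $S$. Having equal centres, or equal axes, is a closed
condition. The other two lines remain distinct in the limit because they are
distinct modulo $p$. So $H$ contains a branched pair.

By Proposition \ref{group}, $H\supseteq U_m$ for some $m\ge2$. For large
$j$, the group $H_j\cap U_m$ therefore surjects onto $U_m/U_{m+1}$. Now
\[
(1+p^lP)^p\equiv1+p^{l+1}P\pmod{p^{l+2}}\qquad\hbox{for $l\ge2$},
\]
so $H_j\cap U_l$ surjects onto $U_l/U_{l+1}$ for every $l\ge m$. As $H_j$ is
closed, it contains $U_m$. This contradicts the choice of the sequence. \qed

\medskip
Proof of Theorem \ref{index}. Part (a) follows from Lemmas \ref{product} and
\ref{good}. For (b), only the primes dividing $\nu(B)$ contribute to the
product in Lemma \ref{product}, and each of their contributions is bounded
by Lemma \ref{bad}. \qed

\section{Threefolds}

In this section $B$ is a polarized simple tropical manifold of dimension
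three. The part of $\Gamma$ with non-trivial monodromy is a graph with two
kinds of trivalent vertex. Let $v_1$ be the number of two-cells $\rho$ with
$\dim\Delta(\rho)=2$, and $v_2$ the number of edges $\omega$ with
$\dim\check\Delta(\omega)=2$. Then $B$ is branched if and only if
$v_1+v_2>0$. We put $e(B)=v_1-v_2$.

Suppose $B$ is oriented. We regard it as an intersection complex with
trivial gluing data, and use the following facts about the Gross-Siebert
smoothing.

\begin{enumerate}
\item There is a flat projective family $\X\rightarrow\Spec\CC[[t]]$ whose
central fibre is the union of the toric varieties defined by the maximal
cells of $\P$ (\cite{GS3}, Theorem 1.30; see \cite{GHS} for projectivity).
Its geometric generic fibre $X$ is a smooth connected threefold with trivial
canonical bundle and Euler number $\pm e(B)$. The last statement follows
from the local models and the computation of Hodge numbers in \cite{GS2},
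which apply because elementary triangles are standard.

\item Modulo $t^{k+1}$, the family is glued from charts generated by
monomials $t^az^m$, $m\in\Lambda$. The gluing uses parallel transport and
the functions attached to walls and slabs. These functions are produced by a
canonical algorithm (\cite{GS3}, \S 3) from the initial slab functions
\[
f_{\rho,v}=\sum_{m\in\Delta(\rho)\cap\Lambda_\rho}z^m.
\]

\item Modulo $t^{k+1}$, a neighbourhood in $\X$ of the open torus of the
stratum $\rho$ is the spectrum of
\[
\CC[\Lambda_\rho][Z_+,Z_-,t]/(Z_+Z_--t^\kappa f,\ t^{k+1}).
\]
Here $Z_\pm$ are monomials transverse to $\rho$, and
$f\in\CC[\Lambda_\rho][t]$ reduces to $f_{\rho,v}$ modulo $t$ (\cite{GHS},
\S 2 and Appendix A).
\end{enumerate}

An algebraic closure of $\CC((t))$ is isomorphic to $\CC$, so we may treat
$X$ as a complex manifold. We will use the following result.

\begin{theorem}[Xu \cite{Xu}]
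\label{xu}
There is a constant $b$ such that the sum of the Betti numbers of any smooth
complex projective threefold with numerically trivial canonical class is at
most $b$.
\end{theorem}

\begin{lemma}
\label{stab}
Let $X$ be a smooth projective threefold with trivial canonical bundle. Let
$H$ be a finite cyclic group acting faithfully on $X$, preserving the
holomorphic three-form and fixing a point $x$. Then $|H|\le2b+1$.
\end{lemma}

Proof. By \cite{BKR}, $X/H$ has a projective crepant resolution $Y$, and
$K_Y$ is trivial. The group $H$ embeds in $SL(T_xX)$. For $h\ne1$, the ages
of $h$ and $h^{-1}$ at $x$ are positive integers whose sum is at most three.
So at least $(|H|-1)/2$ elements have age one.

Each element $h$ of age one defines a crepant exceptional divisor over $X/H$
\cite{IR}, and this divisor appears on $Y$. The divisor determines $h$, as
the canonical generator of its inertia group in the abelian extension
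$\CC(X)/\CC(X/H)$. Exceptional divisors have independent classes in
$H^2(Y,\QQ)$. Hence $(|H|-1)/2\le b$ by Theorem \ref{xu}. \qed

\begin{proposition}
\label{torsion}
Let $B$ be simply connected and branched, and let
$\psi:\Lambda\rightarrow\ZZ/N$ be a surjection onto the constant local
system. Then $N\le b\,(2b+1)!$.
\end{proposition}

Proof. Let $\zeta\in\mu_N$ act on monomials by
\[
t^az^m\mapsto\zeta^{\psi(m)}t^az^m.
\]
This commutes with parallel transport. Since $\check d_\rho$ is primitive,
each $m^\rho_{vv'}$ has the form $gx-x$ with $g\in G_B$, so $\psi$ vanishes
on it. The initial slab functions are therefore invariant. As the algorithm
in (2) is canonical, the action commutes with the gluing at every order. By
Grothendieck's existence theorem we obtain an action of $\mu_N$ on $\X$ over
$\CC[[t]]$.

On each component of the central fibre, $\mu_N$ acts faithfully through the
big torus. So it acts faithfully on $X$. Its character on the relative
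canonical form can be read off on the central fibre, where that form is
$d\log z_1\wedge d\log z_2\wedge d\log z_3$. The character is therefore
trivial, and Lemma \ref{stab} applies to the stabilizer of any point of $X$.
We distinguish two cases.

Suppose first that $v_1>0$, and choose $\rho$ with $\dim\Delta(\rho)=2$. The
$m^\rho_{vv'}$ generate $\Lambda_\rho$, so $\mu_N$ acts trivially on
$\CC[\Lambda_\rho]$. In the chart (3), the fixed scheme then contains
\[
Z_+=Z_-=f=0.
\]
In a suitable basis of $\Lambda_\rho$ we have $f\equiv1+z_1+z_2$ modulo $t$.
So this subscheme is non-empty and smooth over $\CC[t]/(t^{k+1})$. As $k$ is
arbitrary, $t$ is not nilpotent on the fixed scheme of $\mu_N$ in $\X$.
Hence $\mu_N$ has a fixed point on $X$, and $N\le2b+1$.

Now suppose that $v_1=0$. Then $v_2>0$, so the Euler number $e$ of $X$
satisfies $0<|e|\le b$. Stratify $X$ by stabilizers. On the stratum with
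stabilizer $H$, the group $\mu_N/H$ acts freely, so $N/|H|$ divides the
Euler number of that stratum. Each $|H|$ divides $(2b+1)!$ by Lemma
\ref{stab}. Thus $N$ divides $e\,(2b+1)!$. \qed

\medskip
Proof of Theorem \ref{uniform}. (a) A simply connected closed three-manifold
is a homology sphere, so Theorems \ref{arith} and \ref{index} apply.
Proposition \ref{torsion} bounds the exponent of the coinvariants of
$\Lambda$. The Legendre transform $\check B$ is again polarized, simple,
simply connected and branched. Applying the proposition to $\check B$ bounds
the exponent of the coinvariants of $\check\Lambda\cong\bigwedge^2\Lambda$.
So $\nu(B)$ is bounded, and Theorem \ref{index}(b) finishes the proof.

(b) Let $B'\rightarrow B$ be a connected oriented covering of degree $k$.
Then $e(B')=k\,e(B)\ne0$, and $|e(B')|\le b$ by (1) and Theorem \ref{xu}. So
$k\le b$, and every finite quotient of $\pi_1(B)$ has order at most $2b$.
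Fundamental groups of closed three-manifolds are residually finite, by
\cite{Hem} and Perelman's geometrization theorem. Hence $|\pi_1(B)|\le2b$.
By geometrization again, $B$ is one of finitely many spherical space forms.

The universal cover of $B$ is branched, so (a) applies to it, and its
monodromy group is contained in $G_B$. Thus $G_B$ has index at most $2C$ in
$GL_3(\ZZ)$. A finitely generated group has only finitely many subgroups of
any given index. \qed

\section{Examples, and Kovalev's example again}

We first check that the hypersurface case of \cite{Gr2} is covered. We use
the notation of that paper, except that $\Delta\subseteq M_\RR$ now has
dimension $n+1$.

\begin{proposition}
\label{batyrev}
Let $B$ be the dual intersection complex of one of the toric degenerations
of hypersurfaces in \cite{Gr2}, \S 3, with $n\ge3$. Then $B$ is a branched
sphere. If the degeneration is polarized, $G_B$ has finite index in
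$SL_n(\ZZ)$.
\end{proposition}

Proof. Here $B$ is the boundary of the polytope $\nabla^{\check h}$, so it
is a sphere. Choose a bounded edge of $\tilde\Delta$ lying over an edge
$\sigma$ of $\Delta$, and let $m\ne m'$ be the images of its endpoints in
$M$. Its normal cone has codimension one in $\tilde\Sigma$, and has
$C(\sigma^*)\times\{0\}$ as a facet, where $\dim\sigma^*=n-1$.

In the subdivision $\tilde\Sigma'$, some cone of full dimension in this
normal cone has a facet $C(\sigma')\times\{0\}$, with
$\sigma'\subseteq\sigma^*$ of dimension $n-1$. Let $\rho$ be the
corresponding cell of codimension one in $B$. By \cite{Gr2}, Proposition
3.15, the loops across $\rho$ give the monodromies
\[
x\mapsto x+\langle m'-m,x\rangle(u'-u)
\]
for all vertices $u,u'$ of $\sigma'$. So $\dim\Delta(\rho)=n-1\ge2$, and
Theorem \ref{arith} applies. \qed

\medskip
The index need not be one, even if $B$ is simple. Let $N'\subseteq N$ be the
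sublattice generated by the primitive generators of the rays of $\Sigma'$.
At a vertex of $B$ we have $\Lambda_v=N/\ZZ u$ for one of these generators
$u$. The quotient maps $\Lambda_v\rightarrow N/N'$ are compatible with
parallel transport, so the exponent of $N/N'$ divides $\nu(B)$. For the
quotient of the quintic by the free toric action of $\ZZ/5$, we have
$N/N'=\ZZ/5$. In this case $G_B$ fixes a non-zero covector modulo $5$, and
its index is a multiple of $5^3-1=124$.

Finally, consider the affine manifold of Schoen's threefold in \cite{Gr2},
\S 4, obtained there by a surgery modelled on Kovalev's construction. It is
glued from two copies of $D\times S^1$, where $D$ is a disk with twelve
singular points. Its discriminant locus is a link, so it is not branched.

We can nevertheless compute $G_B$. Topologically, the torus fibration over
$D$ is a rational elliptic surface with a neighbourhood of a smooth fibre
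removed, and its monodromy group is $SL_2(\ZZ)$. Choose affine coordinates
$(s,x,y)$ near the gluing torus, with $s$ transverse to it. One solid torus
contributes $SL_2(\ZZ)$ acting on the span of $\partial_s,\partial_x$ and
fixing $\partial_y$. The other contributes the same group with $x$ and $y$
exchanged. These two groups generate $SL_3(\ZZ)$.

So branching is not necessary for arithmeticity. We do not know whether it
can be dropped from Theorem \ref{arith} in dimension three, nor whether
$\nu(B)$ is bounded in each dimension $n\ge4$.

\end{document}
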